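# Decomposable Lagrangian cobordisms have closed graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals proved that a decomposable Lagrangian concordance induces a closed immersion of sheaf moduli, and deduced the Cornwell–Ng–Sivek conjecture. We give simpler proofs of both results, in greater generality. For every decomposable cobordism, the map recording both the sheaf on the positive end and the local system on the cobordism is a closed immersion. This can be checked one elementary piece at a time, and for a concordance it is Casals's theorem. The conjecture then follows from two affine lines of sheaves that agree everywhere except at the origin.

## 1. Introduction

Fix a field $k$ and an integer $r\ge1$. For a Legendrian link $\Lambda\subset\mathbb R^3$, let $M(\Lambda)$ be the derived stack of compactly supported sheaves on $\mathbb R^2$ with singular support on $\Lambda$ and microlocal rank $r$. Let $\operatorname{Loc}(X)$ be the derived stack of rank $r$ local systems on $X$.

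Let $L$ be an embedded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$. As usual, it carries a Maslov potential and, if $\operatorname{char}k\ne2$, a spin structure. Li [L1, L2] constructs a morphism
$$\Phi_L\colon M(L):=M(\Lambda_-)\times_{\operatorname{Loc}(\Lambda_-)}\operatorname{Loc}(L)\longrightarrow M(\Lambda_+).$$
Write $\mu\colon M(L)\to\operatorname{Loc}(L)$ for the second projection. The cobordism is *decomposable* if it is exact Lagrangian isotopic to a concatenation of traces of Legendrian isotopies, births of standard unknots, and saddles [EHK, §6].

### Previous results

Lin [Lin] found non-decomposable Lagrangian caps. Dimitroglou Rizell and Golovko [DG] found non-regular, hence non-decomposable, concordances; see also [Gua].

Cornwell, Ng and Sivek considered a concordance $C$ from the standard unknot $U$ to the max-tb $m(9_{46})$. They conjectured that its Whitehead double $W(C)$ is not decomposable [CNS, Conjecture 3.3]. The concordance $W(C)$ is regular by [Br, Theorem 1.11].

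Casals proved that $\Phi_L$ is a closed immersion for every decomposable concordance [Ca, Theorem 1.1]. He deduced that neither $W(C)$ nor the Reeb 2-copy $P(C)$ is decomposable [Ca, Corollaries 1.2 and 1.4]. I know of no other proofs of these results.

### What is new

**Theorem 1.** *For every decomposable cobordism $L$ and every $r$, the morphism*
$$\Gamma_L=(\mu,\Phi_L)\colon M(L)\longrightarrow Y(L):=\operatorname{Loc}(L)\times_{\operatorname{Loc}(\Lambda_+)}M(\Lambda_+)$$
*is a closed immersion of derived stacks.*

**Corollary 2** (Casals's theorem). *If $L$ is a decomposable concordance of Legendrian links, then $\Phi_L\colon M(\Lambda_-)\to M(\Lambda_+)$ is a closed immersion for every $r$.*

*Proof.* Both restrictions $\operatorname{Loc}(L)\to\operatorname{Loc}(\Lambda_\pm)$ are isomorphisms, so $\Gamma_L=\Phi_L$. ∎

For a single saddle, $\Phi_L$ is usually not closed: its image is the locus where a certain matrix $\theta$ is invertible. The proof in [Ca] therefore has a global step. It uses the ribbon structure of the whole concordance to find a disk below each saddle, and uses the monodromy around that disk to turn the open condition into a closed one.

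Theorem 1 removes this step. The stack $Y(L)$ already has an invertible matrix $g$ among its coordinates, and $\Gamma_L$ is cut out by $g=\theta$. This is the familiar way to present a principal open set as a closed one. Neither the topology of ribbon concordances nor the openness of $\Phi_L$ is needed.

**Theorem 3.** *Let $\Lambda$ be a Legendrian knot with two non-isomorphic rank one sheaves over $\mathbb F_2$. For every Lagrangian concordance $C$ from $U$ to $\Lambda$, neither $W(C)$ nor $P(C)$ is decomposable.*

A rank one sheaf determines a graded normal ruling, and over any field every graded normal ruling arises in this way ([HR, Theorem 3.4] with [NRSSZ, §7]). So the hypothesis holds whenever $\Lambda$ has two graded normal rulings, as $m(9_{46})$ does [CNS, Example 2.8]. Thus Theorem 3 contains both applications above.

Its proof avoids the enumeration of the eight rulings of the Whitehead double, the computation of their relation to the satellite cobordism maps, and the Euler characteristic count in [Ca]. We do not treat the further statement [Ca, Corollary 3.4] about other concordances with the same ends.

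**Credit.** The map $\theta$ comes from [STZ, §5.1]. The idea of obtaining a closed condition by equating $\theta$ with a parallel transport is Casals's. Section 4 also takes two ideas from [Ca]: cones of multiples of the continuation map (§3.3), and sliding a filling along a satellite concordance (§3.6, arising from conversations with Ng and Sivek). For $m(9_{46})$, the non-separatedness that we exhibit is described without proof in [Ca, §3.6]. Our proofs use no result of [Ca].

## 2. Standard facts

**Sheaves.** Let $R$ be a connective derived commutative $k$-algebra. An $R$-point of $M(\Lambda)$ is a compactly supported complex of sheaves of $R$-modules on the front plane, with perfect stalks and singular support on $\Lambda$, whose microstalks form a rank $r$ local system. We use the conventions of [STZ, NRSSZ]. Crossing a strand of Maslov potential $m$ upwards gives a map of stalks, and the microstalk is its cone shifted by $[-m]$.

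**(A) Cobordisms** [L1, Theorem 1.1; L2, Theorems 1.2 and 1.3]. The Legendrian lift of $L$ has a front in $\mathbb R^2_{x,z}\times I_t$, where $I$ is an interval. After an affine rescaling of $z$ in each slice, it is a movie from the front of $\Lambda_-$ to that of $\Lambda_+$.

The stack $M(L)$ is the stack of rank $r$ sheaves for this front. In these terms $\mu$ takes microstalks and $\Phi_L$ restricts to the top slice. The functor underlying $\Phi_L$ is fully faithful. These data are invariant under compactly supported exact Lagrangian isotopy [L1, GKS].

**(B) Elementary movies** [EHK, §6; BST, §4]. The movie of a trace is a Legendrian isotopy. The movie of a birth or a saddle is constant outside a box in the plane. Inside the box its front is modelled on
$$z^2=(t-x^2)^3\quad\text{(birth)},\qquad z^2=(t+x^2)^3\quad\text{(saddle)}.$$
Each of these surfaces is diffeomorphic to a cusp times an interval.

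**(C) Cusps** [STZ, §3 and §5.1]. In a box containing two disjoint horizontal strands, a sheaf is a diagram
$$F_0\xrightarrow{\ \beta\ }F_1\xrightarrow{\ \alpha\ }F_2$$
of its stalks, read from bottom to top. Sheaves near a cusp, or near a cusp times an interval, form the full subcategory where $\alpha\beta$ is invertible. Let
$$\theta\colon\operatorname{fib}(\alpha)\to F_1\to\operatorname{cofib}(\beta).$$
The octahedral axiom gives $\operatorname{cofib}(\theta)\simeq\operatorname{cofib}(\alpha\beta)$, so the cusp condition says that $\theta$ is invertible.

When the upper potential exceeds the lower by one, $\theta$ is, after a common shift, a map from the upper microstalk to the lower one. By the construction of microlocal monodromy, *parallel transport through the cusp is $\theta$*. The spin structure may contribute a fixed sign, which we absorb into $\theta$.

**(D) Closed immersions.** These are the affine morphisms given by ring maps that are surjective on $\pi_0$. They are stable under composition and base change. They include sections of affine morphisms and derived zero loci of sections of vector bundles.

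## 3. Proof of Theorem 1

We first recall what restriction does on each piece; compare [L1, §4.1].

**Lemma 4.** *For a trace or a birth, $\Phi_L$ is an isomorphism. For a saddle, $\Phi_L$ identifies $M(L)$ with the full substack of $M(\Lambda_+)$ where the map $\theta$ at the pinch is invertible.*

*Proof.* For a trace this is [GKS]. Otherwise the movie is constant outside a box, so by gluing it suffices to consider restriction inside the box. By (B) and (C), sheaves on the movie there are the diagrams with $\theta$ invertible. The top slice of a birth consists of two strands joined at two cusps, and gives the same category. The top slice of a saddle consists of two disjoint strands, and gives all diagrams. ∎

**Concatenation.** Let $L$ consist of $L_1$, from $\Lambda_0$ to $\Lambda_1$, followed by $L_2$, from $\Lambda_1$ to $\Lambda_2$. Since sheaves and local systems glue, $\Gamma_L$ is the composite
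$$M(L_1)\times_{M(\Lambda_1)}M(L_2)\longrightarrow \operatorname{Loc}(L_1)\times_{\operatorname{Loc}(\Lambda_1)}M(L_2)\longrightarrow\operatorname{Loc}(L_1)\times_{\operatorname{Loc}(\Lambda_1)}Y(L_2).$$
The first arrow is a base change of $\Gamma_{L_1}$, and the second is a base change of $\Gamma_{L_2}$. So it suffices to treat the three elementary pieces.

**Trace.** Here $\Gamma_L=\Phi_L$ is an isomorphism.

**Birth.** By Lemma 4, $\Gamma_L$ is a section of $Y(L)\to M(\Lambda_+)$. This projection is a base change of $\operatorname{Loc}(D^2)\to\operatorname{Loc}(S^1)$, which is the affine morphism $[\{1\}/GL_r]\to[GL_r/GL_r]$. So $\Gamma_L$ is a closed immersion.

**Saddle.** The surface $L$ deformation retracts onto $\Lambda_+\cup\gamma$, where $\gamma$ is the arc $x=0$ in the model (B). This arc runs from the upper strand of $\Lambda_+$ through the cusp $z^2=t^3$ to the lower strand. Hence an $R$-point of $Y(L)$ is a pair $(F,g)$, where $F\in M(\Lambda_+)(R)$ and $g$ is an isomorphism from the upper microstalk of $F$ to the lower one.

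By Lemma 4 and (C), $\Gamma_L$ is the map
$$\{F:\theta(F)\text{ is invertible}\}\longrightarrow Y(L),\qquad F\longmapsto(F,\theta(F)).$$
This is the derived zero locus of $g-\theta$, a section of a vector bundle of rank $r^2$ on $Y(L)$. Indeed, for fixed $F$, the space of isomorphisms $g$ equipped with a homotopy $g\simeq\theta(F)$ is contractible if $\theta(F)$ is invertible, and empty otherwise. So $\Gamma_L$ is a closed immersion. ∎

This completes the proof of Theorem 1, and hence of Casals's theorem.

## 4. Proof of Theorem 3

From now on $r=1$, $k=\mathbb F_2$ and $K=\overline{\mathbb F}_2$.

### 4.1. Two fillings

Let $P\subset J^1S^1$ consist of the circles $z=0$ and $z=\varepsilon$. The Whitehead pattern $W$ is obtained by cutting both strands and closing them off with a clasp of two interlocking cusps. Give the lower strands potential $0$ and the upper strands potential $1$. We use two cobordisms of patterns.

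- Pinching the two strands of $P$ gives a standard unknot. Filling it with a disk gives an annulus $A$ that fills $P$.
- Draw the two crossings of the clasp at different values of $x$. Pinch across the region enclosed by the clasp, on a vertical line between the crossings. The result is $P$ with a Reidemeister I loop on each strand. This gives a pair of pants $B$ from $P$ to $W$.

Let $\Sigma$ be the filling of $W$ given by $A$ followed by $B$. Rescaling $(y,z)$ brings all of these as close to the core circle as we like. A standard neighborhood of $\Lambda$ carries them to $P(\Lambda)$, $W(\Lambda)$, $A(\Lambda)$, $B(\Lambda)$ and $\Sigma(\Lambda)$. We place the pinches over a smooth arc of the front of $\Lambda$, away from crossings.

**Lemma 5.** *We have $\operatorname{im}\Phi_{A(\Lambda)}\subset\operatorname{im}\Phi_{P(C)}$ and $\operatorname{im}\Phi_{\Sigma(\Lambda)}\subset\operatorname{im}\Phi_{W(C)}$.*

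*Proof.* By construction [CNS, Theorem 2.4], $W(C)=\psi(\mathbb R\times W)$. Here $N$ is a neighborhood of the core circle, and $\psi\colon\mathbb R\times N\to\mathbb R\times\mathbb R^3$ is a Weinstein neighborhood of $C$, given at its ends by standard neighborhoods of $U$ and $\Lambda$. The embedding $\psi$ is exact, because either end carries $H_1(\mathbb R\times N)$.

Translate $\Sigma$ along $\mathbb R$ from the negative end to the positive end, and apply $\psi$. This is a compactly supported exact Lagrangian isotopy from the concatenation of $\Sigma(U)$ and $W(C)$ to $\Sigma(\Lambda)$. By (A), $\Phi_{\Sigma(\Lambda)}$ factors through $\Phi_{W(C)}$. The same argument applies to $A$ and $P$. ∎

### 4.2. Two lines that differ only at the origin

**Lemma 6.** *There are morphisms $G,G'\colon\mathbb A^1_K\to M(P(\Lambda))$ and $H,H'\colon\mathbb A^1_K\to M(W(\Lambda))$ with the following properties.*

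1. *For $\lambda\in K^\times$, we have $G_\lambda\cong G'_\lambda\in\operatorname{im}\Phi_{A(\Lambda)}$ and $H_\lambda\cong H'_\lambda\in\operatorname{im}\Phi_{\Sigma(\Lambda)}$.*
2. *We have $G_0\not\cong G'_0$ and $H_0\not\cong H'_0$. Both $G_0$ and $G'_0$ are nontrivial direct sums.*

*Proof.* Let $F\not\cong F'$ be rank one sheaves on $\Lambda$ over $\mathbb F_2$. Let $T$ be upward translation by $\varepsilon$, and let $c\colon TF\to F$ be the continuation map. On stalks, $c$ is the upward map $F_{(x,z-\varepsilon)}\to F_{(x,z)}$. Over $\mathbb F_2[\lambda]$, put
$$G_\lambda=\operatorname{Cone}(\lambda c\colon TF\to F).$$
This is a rank one sheaf on $P(\Lambda)$. Its microstalks are those of $F$ on the lower copy and those of $TF[1]$ on the upper copy, independently of $\lambda$.

The surface $B(\Lambda)$ deformation retracts onto the union of $P(\Lambda)$ and an arc joining its two components. So a point of $M(B(\Lambda))$ is a sheaf on $P(\Lambda)$ together with an isomorphism from the microstalk at the lower end of the arc to that at the upper end. Let $h$ be the unique such isomorphism defined over $\mathbb F_2$, and put
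$$H_\lambda=\Phi_{B(\Lambda)}(G_\lambda,h).$$
Define $G'$, $h'$ and $H'$ in the same way from $F'$.

(1) The sheaf $G_1$ vanishes outside the band between the two copies of the front. So at the pinch of $A(\Lambda)$, the map $\alpha\beta$ is $0\to0$, which is invertible. By Lemma 4, $G_1$ extends over that saddle. It then extends over the remaining disk, since a standard unknot has only one rank one sheaf.

Thus $G_1$, and likewise $G'_1$, is the image under $\Phi_{A(\Lambda)}$ of a rank one local system over $\mathbb F_2$. There is only one such local system. Hence $G_1\cong G'_1$ over $\mathbb F_2$, and this isomorphism necessarily takes $h$ to $h'$.

For $\lambda\ne0$, multiplication by $\lambda$ on $TF$ and by $1$ on $F$ gives an isomorphism $G_\lambda\cong G_1$. Therefore
$$(G_\lambda,h)\cong(G_1,\lambda h)\cong(G'_1,\lambda h')\cong(G'_\lambda,h').$$
Finally, the sheaves on $A(\Lambda)$ and $B(\Lambda)$ glue to a sheaf on $\Sigma(\Lambda)$. This proves (1).

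(2) We have $G_0=F\oplus TF[1]$ and $G'_0=F'\oplus TF'[1]$. Suppose they are isomorphic over $K$. The component $F_K\to F'_K$ of an isomorphism is nonzero on microstalks along $\Lambda$. Since $\operatorname{Hom}(F_K,F'_K)=\operatorname{Hom}(F,F')\otimes K$, some morphism $F\to F'$ over $\mathbb F_2$ is also nonzero on microstalks.

As $\Lambda$ is connected and the rank is one, this morphism is invertible on all microstalks. Its cone is locally constant and compactly supported, hence zero. This contradicts $F\not\cong F'$. So $G_0\not\cong G'_0$, and then $H_0\not\cong H'_0$ because $\Phi_{B(\Lambda)}$ is fully faithful. ∎

### 4.3. The trefoil has no such pair of lines

**Lemma 7.** *If $u,u'\colon\mathbb A^1_K\to M(W(U))$ satisfy $u_\lambda\cong u'_\lambda$ for all $\lambda\in K^\times$, then $u_0\cong u'_0$.*

*Proof.* The knot $W(U)$ is the max-tb right-handed trefoil [CNS, Figure 8], that is, the rainbow closure of $\sigma_1^3$. A rank one sheaf on that front amounts to a two-dimensional vector space with five lines $\ell_i$, $i\in\mathbb Z/5$, such that $\ell_i\ne\ell_{i+1}$ [STZ, §§3, 6]. The vector space is the innermost stalk. Four lines are the images of the maps across the four arcs below it, and the fifth is the kernel of the map across the arc above it. In a family these are line subbundles.

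Write $[a,b]$ for the determinant of generators of $\ell_a$ and $\ell_b$. The cross-ratios
$$x_i=\frac{[i,i+3]\,[i+1,i+2]}{[i,i+1]\,[i+2,i+3]}$$
are regular in families and invariant under isomorphism. They agree on $u_\lambda$ and $u'_\lambda$ for $\lambda\ne0$, hence also for $\lambda=0$.

It remains to see that they determine the configuration. Since $5$ is odd, some three consecutive lines are distinct, say $\ell_1,\ell_2,\ell_3$. This is the condition $x_3\ne0$. Normalize these three lines by a change of basis. Then $x_1$ determines $\ell_4$, and $x_0$ determines $\ell_0$. ∎

### 4.4. Conclusion

Suppose $W(C)$ is decomposable. By Corollary 2, $\Phi_{W(C)}$ is a closed immersion. Its pullback along $H$ defines a closed subscheme of $\mathbb A^1_K$, which contains $K^\times$ by Lemmas 5 and 6. This subscheme is therefore the whole line. So $H$ lifts to $u\colon\mathbb A^1_K\to M(W(U))$, and likewise $H'$ lifts to $u'$.

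A closed immersion is injective on isomorphism classes of $K$-points, so $u_\lambda\cong u'_\lambda$ for $\lambda\ne0$. Lemma 7 gives $u_0\cong u'_0$. Hence $H_0\cong H'_0$, contradicting Lemma 6.

Suppose $P(C)$ is decomposable. In the same way, $G_0$ and $G'_0$ are images of sheaves on $P(U)$. Those sheaves have nontrivial idempotents, because $\Phi_{P(C)}$ is fully faithful, so each splits into two nonzero summands. A nonzero compactly supported sheaf has a nonzero microstalk. Each splitting therefore consists of one rank one sheaf on each of the two components of $P(U)$.

Both components are standard unknots, so there is only one such direct sum. Hence $G_0\cong G'_0$, again contradicting Lemma 6. ∎
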